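\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{stm}{Statement}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}

\title{Decomposing disk coverings of bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $m$-fold covering of the plane with unit disks can be
decomposed into $\lfloor m^{1/10}\rfloor$ coverings if no point is covered
more than $4^{m-o(m)}$ times. The base $4$ is best possible, already for
decompositions into two coverings. This improves the bound $c2^{m/2}$ of
Mani-Levitska and Pach, and answers a question of Pach and P\'alv\"olgyi up
to a subexponential factor.
\end{abstract}

\section{Introduction}

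For a family $\C$ of planar sets and a point $p$, let $\C(p)$ be the set of
members of $\C$ that contain $p$. The family is an \emph{$m$-fold covering}
of a set $P$ if $|\C(p)|\ge m$ for all $p\in P$, and a \emph{covering} if
this holds with $m=1$. The \emph{multiplicity} of $\C$ is the supremum of
$|\C(p)|$ over the whole plane. Disks are open and logarithms are binary
throughout.

In 1980, Pach \cite{P80} asked whether, for some $m$, every $m$-fold covering
of the plane with unit disks can be decomposed into two coverings. For
translates of an open convex polygon the answer is positive \cite{P86},
\cite{PT10}, and one even gets a number of coverings linear in $m$
\cite{GV11}. For unit disks, Pach and P\'alv\"olgyi \cite{PP16} found a
counterexample for every $m$. See \cite{survey} for a recent survey.

Every counterexample has points that are covered exponentially many times.
Indeed, Mani-Levitska and Pach \cite{MP86} proved that an $m$-fold covering of
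$\mathbb R^d$ with unit balls can be decomposed into two coverings if its
multiplicity is at most $c_d2^{m/d}$. This was one of the first geometric
applications of the Lov\'asz Local Lemma, see \cite{AS} and \cite{PP16}.

Let $f(m)$ be the smallest multiplicity of an $m$-fold covering of the plane
with unit disks that has no decomposition into two coverings. Then
$f(m)>c_22^{m/2}$. Pach and P\'alv\"olgyi \cite[end of Section 4]{PP16}
observed that $f(m)$ is finite and asked for the best upper bound. The bound
given by their construction depends on a distance of order at most
$100^{-2m}$. Our first two theorems show that
$$f(m)=4^{m+o(m)},$$
and that the same formula holds if two coverings are replaced by any larger
fixed number.

\begin{thm}\label{thm:main}
There is a constant $C$ with the following property. Let $m\ge2$. If an
$m$-fold covering of a planar set with unit disks has multiplicity at most
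$4^{m-Cm^{9/10}\log m}$, then it can be decomposed into
$\lfloor m^{1/10}\rfloor$ coverings.
\end{thm}

\begin{thm}\label{thm:sharp}
For every $m\ge 1$, the plane has an $m$-fold covering with distinct unit
disks, of multiplicity $O(\sqrt m\,4^m)$, which has no decomposition into two
coverings.
\end{thm}

For two coverings the shape of the sets does not matter, and their sizes may
vary.

\begin{thm}\label{thm:hom}
For every nonempty bounded open convex set $S$ in the plane there is a
constant $C$ with the following property. Let $m\ge2$. If an $m$-fold covering
of a planar set with homothetic copies of $S$, with scaling factors in
$[1,2]$, has multiplicity at most $4^{m-Cm^{9/10}\log m}$, then it can be
decomposed into two coverings.
\end{thm}

In a uniformly random $2$-coloring, $m$ given disks have the same color with
probability $2^{1-m}$. The main new ingredient of this paper is a random
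coloring in which this probability is only $4^{-m+o(m)}$ for the disks that
contain a given point. We order the disks by their degrees, as in
quasi-uniform sampling \cite{V10}, \cite{CGKS}, use a closure step similar to
that of Drange et al.\ \cite{D16}, and analyze the coloring with an
exponential weight, in the tradition of Erd\H os and Selfridge \cite{ES73}.
Theorem~\ref{thm:sharp} uses the recursive construction of P\'alv\"olgyi
\cite{P10} and of Pach and P\'alv\"olgyi \cite{PP16}. There only the
economical extension to the whole plane is new.

\section{Preparations}

Decomposing a covering $\C$ of $P$ into $k$ coverings means coloring its
members with $1,\dots,k$ so that all colors appear in $\C(p)$ for every
$p\in P$. Call a colored set \emph{incomplete} if some color is missing from
it.

We need two known results. Keszegh \cite{K20} proved the following. Given $n$
pseudo-disks (Jordan regions whose boundaries pairwise meet at most twice) and
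a second family of pseudo-disks, assign to each member of the second family
the set of members of the first family that it meets. Then $O(j^3n)$ different
sets of size at most $j$ are obtained. We use this in the following form.

\begin{stm}\label{st:count}
If $\C$ consists of $n$ positive homothetic copies of a bounded open convex
set, then there are $O(j^3n)$ different nonempty sets $\C(p)$ of size at most
$j$.
\end{stm}

To deduce it, fix one point $p$ for each set $\C(p)$. Approximate the convex
set from inside by a compact strictly convex one, perturb coinciding copies,
and replace the points by tiny disjoint disks. This can be done without
changing the incidences, and it gives two families of pseudo-disks.

The second result is the Local Lemma \cite{EL75}, together with the standard
estimate for the conditional distribution, see \cite[Theorem 2.1]{HSS}. The
form below is obtained by assigning the number $x=1/(2d\ell)$ to each bad
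event, since $(1-x)^{d\ell}\ge1/2$.

\begin{stm}\label{st:lll}
Consider finitely many independent random variables and finitely many bad
events. Suppose that each bad event depends on at most $\ell$ variables and
has probability at most $1/(4d\ell)$, and that at most $d$ bad events depend
on any one variable. Then with positive probability no bad event occurs.
Conditioning on this increases the probability of any event that depends on
$j$ variables by a factor of at most $2^{j/\ell}$.
\end{stm}

Until the end of Section~\ref{sec:pos} we assume that $m$ is large, and put
$$r=m^2,\qquad \gamma=m^7,\qquad K=2\gamma+2,\qquad D=2\gamma rK.$$

\begin{defi}
Let $\F$ be a family of subsets of a finite vertex set $V$, each of size at
most $r$. For $X\subseteq V$, the sets $F\cap X$, $F\in\F$, are the
\emph{traces} on $X$. A vertex $v\in V$ \emph{sees} the traces $F\cap X$ with
$v\in F\in\F$. We call $\F$
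\begin{itemize}
\item \emph{sparse} if for every $X$ there are at most $\gamma|X|$ different
nonempty traces on $X$,
\item \emph{two-sided} if for every $X$ at most $\gamma|X|$ vertices outside
$X$ see more than two different traces on $X$.
\end{itemize}
\end{defi}

For a finite family $V$ of planar sets, let $\F(V)$ consist of the sets
$V(p)$, $p\in\mathbb R^2$, of size at most $r$. By Statement~\ref{st:count},
$\F(V)$ is sparse for homothetic copies of a bounded open convex set. For unit
disks we have more. The reason is the forbidden alternation that underlies
shift-chains \cite{PP16} and ABA-free hypergraphs \cite{KP19}.

\begin{stm}\label{st:two}
If $V$ is a finite family of unit disks with centers in a square of side
$1/100$, then $\F(V)$ is two-sided.
\end{stm}

\begin{proof}
Let the center of the square be the origin. We may assume that
$X\ne\emptyset$ and $|V|>r$. Then $0.99<|p|<1.01$ whenever $V(p)$ is a
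nonempty member of $\F(V)$.

Suppose that $v\notin X$ sees three different traces on $X$, and choose three
points of the disk $v$ that give these traces. Two of them subtend an angle of
at most $120^\circ$ at the origin. Hence both are within $75^\circ$ of the
same one of twelve fixed, equally spaced directions. Call these two points
$p_v$ and $q_v$, in such a way that some disk $u_v\in X$ contains $p_v$ but
not $q_v$. Divide the vertices $v$ into $12|X|$ classes, according to the
direction and $u_v$. Since $24(4r+1)\le\gamma$, it is enough to show that each
class has at most $2(4r+1)$ members.

Suppose that a class, with $u_v=u$, is larger. For each of its members $v$, at
most $2r$ disks contain $p_v$ or $q_v$. By Tur\'an's theorem, the class has
three members $v_1,v_2,v_3$, none of which contains a point chosen for
another. Rotate the plane so that the direction of the class points upwards.
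Then each chosen point $p=(p_1,p_2)$ of this class has $|p_1|<0.98$ and
$p_2>0.25$. So a disk of $V$ with center $(x,y)$ contains $p$ if and only if
$$y>g_p(x):=p_2-\sqrt{1-(x-p_1)^2}.$$
The graphs of the functions $g_p$ are translates of one convex curve.
Therefore every difference $g_p-g_q$ is monotone on $[-0.01,0.01]$.

Number $v_1,v_2,v_3$ from left to right by their centers. By symmetry, assume
that the center of $u$ is not to the left of the center of $v_2$. Put
$p=p_{v_1}$ and $q=q_{v_2}$. The disks $v_1$ and $u$ contain $p$ but not $q$,
while $v_2$ contains $q$ but not $p$. So at the centers of $v_1,v_2,u$ the
function $g_p-g_q$ is negative, positive and negative, a contradiction.
\end{proof}

The next statement gives the order in which the vertices will be colored.

\begin{stm}\label{st:layers}
Let $\F$ be sparse. Put $s=2$ if $\F$ is two-sided, and $s=2\gamma r$
otherwise. There are sets $V=X_0\supseteq X_1\supseteq X_2\supseteq\cdots$
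with $|X_j|\le|V|/K^j$ such that for every $j\ge0$
\begin{enumerate}
\item[(a)] each vertex of $X_j\setminus X_{j+1}$ sees at most $D$ traces on
$X_j$,
\item[(b)] each vertex of $V\setminus X_j$ sees at most $s$ traces on
$X_{j+1}$.
\end{enumerate}
\end{stm}

\begin{proof}
Let $H(X)$ be the set of vertices of $X$ that see more than $D$ traces on $X$.
Counting the incidences between vertices and traces gives
$|H(X)|\le\gamma r|X|/D=|X|/(2K)$.

Let $Y$ be the set of vertices outside $X$ that see more than $s$ traces on
$X$, and put $G(X)=X\cup Y$. If $\F$ is two-sided, then $|Y|\le\gamma|X|$.
Otherwise each vertex of $Y$ lies in more than $2\gamma r$ traces on
$X\cup Y$, so $2\gamma r|Y|\le\gamma r(|X|+|Y|)$ and $|Y|\le|X|$. In both
cases $|G(X)|\le K|X|/2$.

Start with $X_0=V$ and $X_j=\emptyset$ for $j\ge1$. Replace $X_j$ by
$H(X_{j-1})\cup G(X_{j+1})$, simultaneously for all $j\ge1$, and repeat this
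step. The two estimates show that the bounds $|X_j|\le|V|/K^j$ are preserved.
Since $H$ and $G$ are monotone under inclusion, the sets can only grow, so
they stabilize. At that point $X_{j+1}\supseteq H(X_j)$ and
$X_j\supseteq G(X_{j+1})\supseteq X_{j+1}$ for all $j\ge0$.
\end{proof}

Here is the idea of the coloring, for two colors. Each vertex compares the
largest red trace and the largest blue trace that it sees on the vertices
colored earlier, and it leans towards the color that spoils the larger one.
If a red trace is far ahead, then it survives a further vertex with
probability less than $1/4$. To do better it needs a blue trace that keeps
pace with it. But if red has probability $p$, then both traces gain a vertex
with probability $p(1-p)\le1/4$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:hom}}\label{sec:pos}

Put $\eta=m^{-1/10}$ and $\theta=1-\eta$. Most of this section is the proof
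of the following statement.

\begin{stm}\label{st:key}
Let $\F$ be sparse, $|V|\le4^m$ and $2\le k\le m^{1/10}$. Suppose that $k=2$
or that $\F$ is two-sided. Then $V$ has a random $k$-coloring in which
\begin{enumerate}
\item[(i)] every $F\in\F$ is incomplete with probability at most
$4^{-\theta|F|}\,2^{O(m^{9/10}\log m)}$,
\item[(ii)] every set of at least $r$ vertices is incomplete with probability
at most $2^{-m^{3/2}}$.
\end{enumerate}
\end{stm}

We use the parameters
$$\delta=\eta/25,\qquad h=\lceil25m^{1/5}\ln(4mDr)\rceil,\qquad
g=\lceil m^{3/10}\rceil,\qquad \Delta=gh,\qquad W=\lceil m^{4/5}\rceil.$$
Let $N$ be the least integer with $K^{Ng}>4^m$. Then
\begin{equation}\label{eq:par}
N=O(m^{7/10}/\log m),\qquad h+\Delta^2/W=O(m^{1/5}\log^2m),\qquad
k(W+\Delta)=O(m^{9/10}).
\end{equation}
Let $\varphi(t)=(t^2+W^2)/(2W)$ for $|t|\le W$, and $\varphi(t)=|t|$
otherwise. The derivative $\varphi'$ is odd, nondecreasing and
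$(1/W)$-Lipschitz, with values in $[-1,1]$. Put
$$\Phi(x,y)=x+y+\varphi(x-y),\qquad \pi(t)=\frac1{1+4^{-\varphi'(t)}}.$$
The function $\Phi$ is symmetric and nondecreasing in both variables. We have
$\Phi(x,y)\ge2\max(x,y)$, with equality if $|x-y|\ge W$. Also,
$\pi(t)+\pi(-t)=1$ and $1/5\le\pi(t)\le4/5$.

\begin{defi}
The \emph{target} of an incomplete set $E$ is the smallest color missing from
it. Its \emph{score} is
$$\sigma(E)=|E|+(W+\Delta)\cdot(\text{number of colors missing from }E).$$
\end{defi}

\noindent{\bf The coloring.}
Take the sets $X_j$ of Statement~\ref{st:layers}, and call the differences
$X_j\setminus X_{j+1}$ \emph{layers}. Put $V_i=X_{(N-i)g}$ for $0\le i\le N$,
so that $V_0=\emptyset$ and $V_N=V$. In stage $i=1,\dots,N$ we color
$V_i\setminus V_{i-1}$, which consists of $g$ layers. If $V_{i-1}=X_{j+1}$,
then call the vertices of $V_i\setminus X_j$ \emph{regular}. So all but one of
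the $g$ layers consist of regular vertices, and by (b) a regular vertex sees
at most $s$ traces on $V_{i-1}$.

Fix the coloring of $V_{i-1}$. For a regular vertex $v$ of stage $i$ and a
color $c$, let $a_c(v)$ be the largest score of an incomplete trace on
$V_{i-1}$ that has target $c$ and is seen by $v$. Put $a_c(v)=0$ if there is
no such trace. Since $k=2$ or $s=2$, we can choose two different colors
$c,c'$ that include all colors with a positive value. Call
$a_c(v)-a_{c'}(v)$ the \emph{lead} of $c$ at $v$, and its negative the lead of
$c'$. With probability $\delta$, give $v$ a uniformly random color. Otherwise
give it $c$ or $c'$, where a color with lead $t$ has probability $\pi(t)$. A
vertex that is not regular gets a uniformly random color. These choices are
independent.

Every vertex gets every color with probability at least $\delta/k$. If a
color has lead $t$ at $v$, then the probability that $v$ does not get it is
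at most
\begin{equation}\label{eq:avoid}
\pi(-t)+\delta\le\pi(-t)\Bigl(1+\frac\eta5\Bigr)
\le\pi(-t)\Bigl(\frac54\Bigr)^{\eta}\le\pi(-t)^{\theta}
\le2^{-\theta(1+\varphi'(t))}.
\end{equation}
The last step uses $1+4^x\ge2^{1+x}$.

For every layer of the stage and every trace on this layer with at least $h$
elements, consider the bad event that the trace is incomplete. It has
probability at most $ke^{-\delta h/k}\le1/(4Dr)$, and depends on at most $r$
vertices. By (a), each vertex is involved in at most $D$ bad events. So
Statement~\ref{st:lll} applies with $d=D$ and $\ell=r$, and we condition the
choices of stage $i$ on the absence of bad events. This is done separately for
each coloring of $V_{i-1}$, so it does not affect the earlier stages. The
definition of the coloring is complete.

Fix a color and a set of exactly $r$ vertices, $r_i$ of them in stage $i$. By
Statement~\ref{st:lll}, the color is missing from the set with probability at
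most $\prod_i(1-\delta/k)^{r_i}2^{r_i/r}\le2e^{-\delta r/k}$. Since
$\delta r/k\ge m^{9/5}/25$, this proves (ii).

\medskip
\noindent{\bf The weights.}
For two traces $E,E'$ on $V_i$, define the random variable
$$w(E,E')=\begin{cases}
2^{\theta\Phi(\sigma(E),\sigma(E'))}&\text{if $E$ and $E'$ are incomplete and
have different targets},\\
2^{\theta\Phi(\sigma(E),0)}&\text{if $E=E'$ and this set is incomplete},\\
0&\text{otherwise}.
\end{cases}$$
For $i\ge1$ put $R=E\cap V_{i-1}$ and $R'=E'\cap V_{i-1}$. Let $\LL$ consist
of $R$, $R'$ and all traces on $V_{i-1}$ seen by the regular vertices of
$(E\cup E')\setminus V_{i-1}$. The family $\LL$ does not depend on the
coloring, and $|\LL|\le2rs+2$.

\begin{stm}\label{st:step}
Given any coloring of $V_{i-1}$, the expectation of $w(E,E')$ is at most
$$8(\Delta+1)^2\,2^{5\Delta^2/W+4h}\max_{L,L'\in\LL}w(L,L').$$
\end{stm}

\begin{proof}
We may assume that $R$ and $R'$ are incomplete, since otherwise $w(E,E')=0$.
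Take an incomplete member of $\LL$ of largest score. Let $b$ be its score and
$c^*$ its target. Let $b_0$ be the largest score of an incomplete member whose
target is not $c^*$, or $0$ if there is none. Put $b'=\max(b_0,b-W)$ and
$t=b-b'$. Since $\Phi(b,b')=\Phi(b,b_0)$, we have
\begin{equation}\label{eq:old}
\max_{L,L'\in\LL}w(L,L')\ge2^{\theta\Phi(b,b')}.
\end{equation}

Consider an outcome of stage $i$ with $w(E,E')>0$. No bad event occurs, so $E$
has fewer than $h$ vertices in each layer of the stage. In particular,
$|E\setminus R|\le\Delta$. If $E$ contains a color that is missing from $R$,
then
\begin{equation}\label{eq:drop}
\sigma(E)\le\sigma(R)+\Delta-(W+\Delta)\le b-W\le b'.
\end{equation}
The same holds for $E'$ and $R'$.

If $E\ne E'$, then at least one of the two sets has a target other than $c^*$.
The two possibilities are estimated in the same way, so at the cost of a
factor $2$ we consider only the outcomes in which the target of $E'$ is not
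$c^*$. Put
$$\alpha=\max(\sigma(E)-b,\,0),\qquad\beta=\max(\sigma(E')-b',\,0),$$
except that $\beta=0$ if $E=E'$.

Suppose that $\alpha>0$. By (\ref{eq:drop}), the same colors are missing from
$E$ and from $R$. Hence $\alpha\le|E\setminus R|\le\Delta$ and
$\sigma(R)>b-\Delta$, and no vertex of $E\setminus R$ gets the target $c$ of
$R$. Every regular vertex $v\in E\setminus R$ sees $R$, so $c$ is one of its
two chosen colors and $a_c(v)>b-\Delta$. If $c=c^*$, then the other chosen
color has value at most $b'$, so the lead of $c$ is more than $t-\Delta$. If
$c\ne c^*$, then the other color has value at most $b$, so the lead is more
than $-\Delta$. In this case $b-\Delta<\sigma(R)\le b'$, that is, $t<\Delta$.
So in both cases the lead of $c$ at $v$ is at least $t-2\Delta$.

Suppose that $\beta>0$. By (\ref{eq:drop}), the same colors are missing from
$E'$ and from $R'$. So the target of $R'$ is not $c^*$, and
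$\sigma(R')\le b'$. Hence $\beta\le|E'\setminus R'|\le\Delta$ and
$\sigma(R')>b'-\Delta$. No vertex of $E'\setminus R'$ gets the target of $R'$,
and at each regular one this color has lead at least
$b'-\Delta-b\ge-t-2\Delta$.

Thus $\alpha$ and $\beta$ are integers between $0$ and $\Delta$. Fix a pair of
values that occurs, and put
$$A=(1+\varphi'(t))\,\alpha+(1-\varphi'(t))\,\beta.$$
In the outcomes with these values, the properties of $\Phi$ and $\varphi'$
give
\begin{equation}\label{eq:gain}
w(E,E')\le2^{\theta\Phi(b+\alpha,\,b'+\beta)}
\le2^{\theta\Phi(b,b')+\theta A+\Delta^2/W}.
\end{equation}

To bound the probability of these outcomes, we first use the independent
choices, without the conditioning. If $\alpha>0$, then $E\setminus R$ has at
least $\alpha-h$ regular vertices. By (\ref{eq:avoid}), each of them avoids
the target of $R$ with probability at most $2^{-\theta\kappa}$, where
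$\kappa=\max(0,\,1+\varphi'(t)-2\Delta/W)\le2$. All of them avoid it with
probability at most
$$2^{-\theta\kappa(\alpha-h)}\le
2^{-\theta(1+\varphi'(t))\alpha+2\Delta^2/W+2h}.$$
If $\beta>0$, then the same bound holds for $E'\setminus R'$ and the target of
$R'$, with $(1-\varphi'(t))\beta$ in place of $(1+\varphi'(t))\alpha$. If both
$\alpha$ and $\beta$ are positive, then the two bounds can be multiplied, even
when the two sets of vertices overlap. Indeed, the two targets are then
different, and a vertex avoids two different colors of probabilities $p$ and
$p'$ with probability $1-p-p'\le(1-p)(1-p')$.

At most $2r$ vertices are involved, so by Statement~\ref{st:lll} the
conditioning costs a factor of at most $4$. Therefore the outcomes with the
given $\alpha,\beta$ have probability at most
$4\cdot2^{-\theta A+4\Delta^2/W+4h}$. Multiply this by (\ref{eq:gain}), sum
over $\alpha$ and $\beta$, and use (\ref{eq:old}).
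\end{proof}

Let $M_i$ be the largest expectation of $w(E,E')$ over all pairs of traces on
$V_i$. The only trace on $V_0$ is the empty set, so
$M_0\le2^{2k(W+\Delta)}$. In Statement~\ref{st:step}, bound the maximum by the
sum and take expectations. As $\LL$ does not depend on the coloring, we get
$$M_i\le8(\Delta+1)^2(2rs+2)^2\,2^{5\Delta^2/W+4h}M_{i-1}.$$
By (\ref{eq:par}), $M_N\le2^{O(m^{9/10}\log m)}$. If $F\in\F$ is incomplete,
then $w(F,F)\ge4^{\theta|F|}$. Now (i) follows from Markov's inequality, and
Statement~\ref{st:key} is proved.

\medskip
\noindent{\bf The decomposition.}
Let $\C$ be an $m$-fold covering of $P$ as in Theorem~\ref{thm:main} or
Theorem~\ref{thm:hom}, and put $T=4^{m-Cm^{9/10}\log m}$. We may assume that
$m$ is large, because for bounded $m\ge2$ a large $C$ makes $T<1$. In the case
of Theorem~\ref{thm:main}, let $S$ be the unit disk centered at the origin and
$k=\lfloor m^{1/10}\rfloor$. In the case of Theorem~\ref{thm:hom}, assume that
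$S$ contains the origin and let $k=2$. From now on, constants may depend on
$S$.

As in \cite{P86}, we partition the plane into small congruent squares. For a
square $Q$, let $V_Q$ be the set of members $\lambda S+z$ of $\C$ with
$z\in Q$. The squares are chosen so small that all members of $V_Q$ contain
the center of $Q$; for unit disks we take side $1/100$. Then $|V_Q|\le T$. By
Statements~\ref{st:count} and~\ref{st:two}, we can apply
Statement~\ref{st:key} to $\F(V_Q)$. Color the sets $V_Q$ in this way,
independently of each other.

Let $B_Q$ be the event that $\C(p)$ is incomplete for some $p\in P\cap Q$. The
members of $\C$ that meet $Q$ belong to $O(1)$ sets $V_{Q'}$. So there are
$O(T)$ of them, and each $\C(p)$, $p\in Q$, is the disjoint union of $O(1)$
independently colored parts $V_{Q'}(p)$. If $\C(p)$ is incomplete, then so is
each part.

By Statement~\ref{st:count}, there are $O(T^4)$ different sets $\C(p)$ with
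$p\in P\cap Q$. Each set that has a part larger than $r$ is incomplete with
probability at most $2^{-m^{3/2}}$, by (ii). The other sets have size $O(r)$,
so there are only $O(r^3T)$ of them. Their parts have total size at least $m$,
so by (i) each of them is incomplete with probability at most
$4^{-\theta m}2^{O(m^{9/10}\log m)}$. Since $\theta m=m-m^{9/10}$,
$$\Pr(B_Q)\le O(T^4)\,2^{-m^{3/2}}+T\,4^{-m}\,2^{O(m^{9/10}\log m)}.$$
If $C$ is large enough, then this tends to $0$ as $m\to\infty$.

Each $B_Q$ depends on $O(1)$ of the independent colorings, and each of these
colorings affects $O(1)$ events. By Statement~\ref{st:lll}, any finitely many
of the events $B_Q$ can be avoided. Each event involves only finitely many
members of $\C$, so by compactness all of them can be avoided. Then every
color class covers $P$. This proves Theorems~\ref{thm:main}
and~\ref{thm:hom}.

\section{Proof of Theorem \ref{thm:sharp}}

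We first recall the finite configuration of \cite{P10}, \cite{PP16}, in a
form that is convenient for the extension. Let $\psi(x)=x^2/2$ for the moment.
If $q-p=(x,y)$, then we say that $q$ is \emph{above} $p$, and $p$ is
\emph{below} $q$, when $y>\psi(x)$. We say that $p$ and $q$ are \emph{level}
when $|y|<\psi(x)$. These relations are preserved by translations, by the maps
$(x,y)\mapsto(\varepsilon x,\varepsilon^2y)$ with $\varepsilon>0$, and by
small perturbations.

For $i,j\ge0$, not both zero, we construct disjoint finite point sets $Z,A,B$
with $|A|+|B|=|Z|+1=\binom{i+j}i$ and with the following properties.

\smallskip
\noindent{\bf Property (1)} \emph{Any two of the points are in one of the
three relations, and any two points of $A\cup B$ are level. Each point of $A$
is above exactly $i$ points of $Z$, and each point of $B$ is below exactly $j$
points of $Z$.}

\smallskip
\noindent{\bf Property (2)} \emph{However $Z$ is colored red and blue, some
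point of $A$ is above no blue point, or some point of $B$ is below no red
point.}

\smallskip
For $i=0$ take a single point, belonging to $A$. For $j=0$ take a single
point, belonging to $B$. For $i,j\ge1$, shrink the configurations for
$(i-1,j)$ and $(i,j-1)$ by the map above, with $\varepsilon$ very small. Move
the first copy close to $(1,3/4)$ and the second close to $(-1,-3/4)$, and add
the origin to $Z$. The first copy is above the origin and the second is below
it, as $3/4>1/2$. Points of different copies are level, as $3/2<2$. This gives
Property (1). For Property (2), use the first copy if the origin is red and
the second copy if it is blue.

Take $i=j=m$ and shrink once more. If $\varepsilon$ is small enough, then all
points are within $1/1000$ of the origin, and the relations stay the same when
we redefine
$$\psi(x)=1-\sqrt{1-x^2}=x^2/2+O(x^4).$$
We use this $\psi$ from now on. Put $e=(0,1)$, and let
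$p,q\in[-1/10,1/10]^2$. Then $q$ is above $p$ if and only if $|q-e-p|<1$. If
$p$ and $q$ are level, then $|q\pm e-p|>1$.

Let $\mathcal D$ be the family of unit disks centered at the points of $Z$,
and let $P=(A-e)\cup(B+e)$. Each point of $P$ lies in exactly $m$ disks of
$\mathcal D$. By Property (2), in every $2$-coloring of $\mathcal D$ some
point of $P$ is covered by one color only. Let $U$ be the open set of points
that lie in at least $m$ disks of $\mathcal D$. It remains to cover the
complement of $U$ with unit disks that avoid $P$, keeping the multiplicity
small.

\smallskip
We start with the rectangle $R=[-1/10,1/10]\times[-2,2]$. Let $L$ consist of
$A\cup B$ and the two points $(\pm1/10,0)$, and put $P^*=(L-e)\cup(L+e)$. Any
two points of $L$ are level, so their first coordinates are different. Let
$p=(p_1,p_2)$ and $q=(q_1,q_2)$ be consecutive points of $L$ from left to
right. As they are level, the intermediate value theorem gives, for each sign,
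a point $z^{\pm}=(x,y)$ with $p_1<x<q_1$ and
$$y=p_2\pm\psi(x-p_1)=q_2\pm\psi(x-q_1).$$
This point is level with every other point $u=(u_1,u_2)$ of $L$. Indeed, if
$u$ is to the left of $p$, then
$$|y-u_2|<\psi(x-p_1)+\psi(p_1-u_1)\le\psi(x-u_1),$$
because $\psi$ is convex and $\psi(0)=0$. The case when $u$ is to the right of
$q$ is symmetric.

The lower arc of the unit circle about $z^-+e$ and the upper arc of the unit
circle about $z^+-e$ both pass through $p$ and $q$. Between these points the
first arc runs strictly under the second. So the two disks cover
$[p_1,q_1]\times[-1,1]$, except for $p$ and $q$. Translate both disks by $e$
and by $-e$, and do this for all consecutive pairs $p,q$. We obtain
$4(|L|-1)$ disks, with centers $z^-$, $z^-+2e$, $z^+$, $z^+-2e$, which cover
$R\setminus P^*$.

Next let $u\pm e$, $u\in L$, be a point of $P^*\setminus P$. It lies on the
boundary of the unit disk about $u\pm2e$, and the closure of this disk
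contains no other point of $P^*$. Move the disk slightly so that it contains
$u\pm e$, and add it to our collection. Now we have $O(|L|)$ open disks that
cover the compact set $R\setminus U$. They still cover it if we move all
points $z^-$ slightly up and all points $z^+$ slightly down. After this move,
each $z^{\pm}$ is level with all points of $L$. Hence the closures of all our
disks avoid $P$.

To cover the rest of the plane, let $I$ be the segment from $-e$ to $e$. Add
the unit disks centered at those points of the lattice
$\frac1{100}\mathbb Z^2$ whose distance from $I$ is at least $1.04$. They have
bounded multiplicity, and their distance from $P$ is at least $0.03$. Every
point outside $R$ is within $0.96$ of one of these centers. To see this, move
the point by $0.95$ directly away from $I$ and take a nearest lattice point.

Let $\mathcal G$ be the family of all the disks added. Its multiplicity is
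$O(|L|)$, and its translate by any sufficiently short vector avoids $P$ and
covers the complement of $U$. Take $m$ such translates, by generic vectors,
together with $\mathcal D$. This is an $m$-fold covering of the plane with
distinct disks. Only the disks of $\mathcal D$ meet $P$, so it has no
decomposition into two coverings. Its multiplicity is
$O\bigl(m\binom{2m}m\bigr)=O(\sqrt m\,4^m)$. This proves
Theorem~\ref{thm:sharp}.

\bigskip
\noindent{\bf Remark 1.} The base $4$ in Theorem~\ref{thm:hom} is also best
possible for every convex polygon with at least four sides. For such a
polygon, the construction of Kov\'acs \cite{K15} gives an indecomposable
$m$-fold covering of a finite set with $\binom{2m}m-1$ homothetic copies of
nearly equal sizes.

\medskip
\noindent{\bf Remark 2.} Statement~\ref{st:key} can also be used to color
points. By the theorem of Keszegh quoted above, disks cut $O(j^3n)$ subsets of
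size at most $j$ from any $n$ points. So Statement~\ref{st:key} and the union
bound show that any $n$ points in the plane have a $2$-coloring in which every
disk with at least $(1/2+o(1))\log n$ of the points contains both colors. The
constant $1/2$ cannot be improved, as the set $Z$ and the unit disks about the
points of $P$ show.

\medskip
\noindent{\bf Remark 3.} Our two bounds on $f(m)$ differ by a factor of
$2^{O(m^{9/10}\log m)}$. We have not optimized the exponents $9/10$ and
$1/10$, and we do not know whether $f(m)$ is within a polynomial factor of
$4^m$.

\medskip
\noindent{\bf Remark 4.} We have not determined the right base for unit balls
in $\mathbb R^d$, $d\ge3$. The proof of Statement~\ref{st:key} needs a linear
number of small traces, and this is not available in space.

\end{document}
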